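\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\hgt}{\mathfrak{h}}

\title[A short proof of negligibility of elliptic elements]{A short proof that elliptic elements are negligible in ascending HNN-extensions of $\Z^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Valiunas says that if an ascending HNN-extension $G$ of $\Z^m$ has exponential growth, then its elliptic subgroup occupies an exponentially small proportion of large balls, whichever finite generating set is used. We derive this theorem from two elementary inequalities for growth series, each given by an explicit injection. We also shorten the deduction that a simple commutator of given length vanishes with exponentially small probability. Both arguments apply to every finitely generated abelian-by-$\Z$ group of exponential growth.
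\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about balls in the soluble Baumslag-Solitar groups $BS(1,N)$ and in lattices of Sol comes from a description of geodesics over a well-chosen generating set. The rational growth series found in \cite{ceg} and \cite{putman} are examples. Results valid for all generating sets, such as the minimal growth rates obtained in \cite{bucher}, need other methods. This note concerns the following result of the second kind.

\begin{thm}[Valiunas \cite{val}; see Theorem \ref{t:A}] \label{t:intro-A}
Let $G = A \rtimes \Z$ be either $BS(1,N) = \Z[1/N] \rtimes \Z$ with $|N| \geq 2$, or $\Z^m \rtimes_T \Z$ with $T \in SL(m,\Z)$ of spectral radius greater than $1$. For every finite generating set of $G$, the proportion of the ball of radius $n$ that lies in $A$ decays exponentially in $n$.
\end{thm}

One reason for interest in the density of $A$ is the conjecture of Antol\'in, Martino and Ventura \cite{amv} that commuting pairs have density zero in any group of exponential growth. For the groups above, the conjecture holds in a strong form.

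\begin{thm}[Valiunas \cite{val}; see Theorem \ref{t:dn}] \label{t:intro-dn}
Let $G$ be as in Theorem \ref{t:intro-A} and let $r \geq 1$. For every finite generating set, the probability that independent uniformly random elements $x_0,\ldots,x_r$ of the ball of radius $n$ satisfy $[x_0,\ldots,x_r] = 1$ decays exponentially in $n$.
\end{thm}

There is parallel work on wreath products. Cox \cite{cox} treated lamplighter groups with particular generating sets. De las Heras, Klopsch and Zozaya \cite{hkz} showed that the base of $H \wr \Z$ has density zero for every finite generating set. They also showed that an abelian group $A$ has density zero in $A \rtimes \langle t \rangle$ for finite generating sets $S_0 \cup \{t\}$ with $S_0 \subseteq A$, and Guo \cite{guo} studied the conjugacy ratio for generating sets of that shape. For the two theorems above, we know of no proof other than the one in \cite{val}.

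Our purpose is to give a simpler proof. We keep two ideas from \cite{val}. The first is to sort the elements of $A$ by the height that their geodesics reach in $G/A \cong \Z$. The second is to modify the outward and return parts of a geodesic in ways that cancel. What changes is the counting.
\begin{itemize}
\item We sum over all elements and all modifications at once, with weights. This gives a single inequality for the growth series (Lemma \ref{l:high}), from which an exponential gap can be read off. The pigeonhole arguments, the binomial estimates, the intermediate result \cite[Theorem 4.4]{val} and the argument by contradiction that strengthens it are no longer needed.
\item We count elements of small height using only that $A$ is abelian (Lemma \ref{l:low}). This removes the embedding $A \to \mathbb{Q}^m$ and the estimates on norms and denominators in \cite[Lemmas 4.1 and 4.2]{val}.
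\item A single eigenvector replaces the Jordan block asymptotics of \cite[Lemma 3.2]{val}.
\end{itemize}
These devices have precedents. Lemma \ref{l:low} is a version, for arbitrary generating sets, of counts made in \cite{cox} and \cite{guo}. The injection in Lemma \ref{l:high} is the one behind Ruzsa's triangle inequality \cite[Lemma 2.6]{tv}. Gaining an exponential factor from sparse local changes is familiar from Kesten's pattern theorem \cite{kesten}.

Section \ref{s:results} contains the general statements. Section \ref{s:growth} extracts the one algebraic consequence of exponential growth that we need. The main theorem is proved in Section \ref{s:A}, and the application to commutators in Section \ref{s:dn}.

\section{Definitions and main results} \label{s:results}

We use the notation of \cite{val}.

\begin{defn}
For an $m \times m$ integer matrix $T$ with $\det T \neq 0$, let $G(m,T)$ be the HNN-extension of $\{ \bfa^\bfu \mid \bfu \in \Z^m \} \cong \Z^m$ with stable letter $t$ and relations $t \bfa^\bfu t^{-1} = \bfa^{T\bfu}$. Let $\tau \colon G(m,T) \to \Z$ be the exponent sum of $t$. The \emph{elliptic subgroup} is $A(m,T) = \ker\tau$. It is the increasing union of the groups $t^{-k}\Z^m t^k$, $k \geq 0$, and so it is abelian.
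\end{defn}

Given a group $G$ with a finite generating set $Y$, write $|g|$ for the word length of $g \in G$ and $B(n)$ for the ball of radius $n$. Adding inverses to $Y$ changes neither, so we assume that $Y = Y^{-1}$.

\begin{defn}
For $\mathcal{A} \subseteq G^r$, put $\gamma_n(\mathcal{A}) = |\mathcal{A} \cap B(n)^r| / |B(n)|^r$. The set $\mathcal{A}$ is \emph{exponentially negligible} with respect to $Y$ if $\limsup_{n \to \infty} \gamma_n(\mathcal{A})^{1/n} < 1$.
\end{defn}

Throughout, $G$ is a finitely generated group, $\tau \colon G \to \Z$ is a homomorphism with abelian kernel $A$, and $t \in G$ satisfies $\tau(t) = 1$. The case to keep in mind is $G = G(m,T)$. Since $A$ is abelian,
\begin{equation} \label{e:conj}
g w g^{-1} = t^{\tau(g)} w t^{-\tau(g)} \qquad \text{for all } g \in G,\ w \in A.
\end{equation}
For $b \in A$, $i \in \Z$ and a finite set $S \subset \Z$, put $b_i = t^i b t^{-i}$ and $b_S = \prod_{i \in S} b_i$. Consider the following condition:
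\begin{equation} \label{e:star}
\begin{gathered}
\text{there are $b \in A$ and an integer $R \geq 1$ such that}\\
\text{the elements $b_S$, for finite $S \subset R\Z$, are pairwise distinct.}
\end{gathered}
\tag{$*$}
\end{equation}

\begin{prop} \label{p:growth}
For $G = G(m,T)$ the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $G$ has exponential growth;
\item $T$ has an eigenvalue $\lambda \in \C$ with $|\lambda| > 1$;
\item condition \eqref{e:star} holds.
\end{enumerate}
\end{prop}

In view of this, Theorems \ref{t:intro-A} and \ref{t:intro-dn} are special cases of the next two results. The first of them is the main theorem.

\begin{thm}[{\cite[Theorem 2.7]{val}}] \label{t:A}
Let $G = G(m,T)$ be of exponential growth, and let $Y$ be any finite generating set of $G$. Then $A = A(m,T)$ is exponentially negligible with respect to $Y$.
\end{thm}

Write $[x,y] = x^{-1}y^{-1}xy$ and $[x_0,\ldots,x_r] = [[x_0,\ldots,x_{r-1}],x_r]$.

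\begin{thm}[{\cite[Theorem 2.9]{val}}] \label{t:dn}
Under the same hypotheses, for every $r \geq 1$ the set
\[ \mathcal{N}_r(G) = \{ (x_0,\ldots,x_r) \in G^{r+1} \mid [x_0,\ldots,x_r] = 1 \} \]
is exponentially negligible with respect to $Y$.
\end{thm}

The matrix $T$ enters our proofs only through \eqref{e:star}. Lemma \ref{l:general} verifies this condition in general, so the same proofs give the following extension.

\begin{thm} \label{t:general}
The conclusions of Theorems \ref{t:A} and \ref{t:dn} hold whenever $G$ is a finitely generated group of exponential growth and $A$ is an abelian normal subgroup with $G/A \cong \Z$.
\end{thm}

For Theorem \ref{t:A}, an extension to $A$ of finite torsion-free rank was anticipated in \cite[Remark~2.8]{val}.

\section{Growth of the groups \texorpdfstring{$G(m,T)$}{G(m,T)}} \label{s:growth}

The arguments of this section are standard; products like $b_S$ were already used by Milnor \cite{milnor}. Conjugation by $t^R$ sends $b_S$ to $b_{S+R}$, so it is enough to check \eqref{e:star} for sets $S$ of non-negative multiples of $R$.

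\begin{proof}[Proof of Proposition \ref{p:growth}]
Let $\bfe_1,\ldots,\bfe_m$ be the standard basis of $\Z^m$.

(i)$\Rightarrow$(ii). Suppose that (ii) fails. As $|\det T| \geq 1$, every eigenvalue has modulus $1$ and $T \in GL(m,\Z)$. Hence the entries of $T^i$ are $O(n^{m-1})$ for $|i| \leq n$. A word of length at most $n$ in the generators $\bfa^{\bfe_j}$ and $t$ represents some $\bfa^\bfu t^k$, where $|k| \leq n$ and $\bfu$ is a sum of at most $n$ vectors $\pm T^i \bfe_j$ with $|i| \leq n$. So $\bfu$ has integer entries of size $O(n^m)$, and $G$ has polynomial growth.

(ii)$\Rightarrow$(iii). Take a non-zero complex row vector $\xi$ with $\xi T = \lambda \xi$, an index $j$ with $\xi\bfe_j \neq 0$, and $R$ with $|\lambda|^R \geq 2$. Put $b = \bfa^{\bfe_j}$. For finite $S \subset \{0,R,2R,\ldots\}$ we have $b_S = \bfa^\bfu$ with $\bfu = \sum_{i \in S} T^i \bfe_j$, so $b_S$ determines the number $\xi\bfu / \xi\bfe_j = \sum_{i \in S} \lambda^i$. This number determines $S$, because each term of the sequence $1, |\lambda|^R, |\lambda|^{2R}, \ldots$ exceeds the sum of the earlier ones.

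(iii)$\Rightarrow$(i). The products of $k$ factors, each equal to $t^R$ or $bt^R$, are the elements $b_S t^{kR}$ with $S \subseteq \{0,R,\ldots,(k-1)R\}$. These are $2^k$ distinct elements of length $O(k)$.
\end{proof}

The next lemma is needed only for Theorem \ref{t:general}.

\begin{lem} \label{l:general}
Condition \eqref{e:star} holds for all $G$ and $A$ as in Theorem \ref{t:general}.
\end{lem}

\begin{proof}
By a theorem of Rosenblatt \cite{rosenblatt}, a finitely generated soluble group of exponential growth contains two elements $p,q$ that freely generate a free semigroup. Replacing them by $pq$ and $qp$, we may assume that $\tau(p) = \tau(q)$; call this value $R$. As $p$ and $q$ do not commute, $R \neq 0$, and after inverting both if necessary, $R > 0$. Put $b = qp^{-1} \in A$. By \eqref{e:conj}, the elements $b_S p^k$ with $S \subseteq \{0,R,\ldots,(k-1)R\}$ are the $2^k$ positive words of length $k$ in $p$ and $q$, so they are distinct.
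\end{proof}

\section{Negligibility of the elliptic subgroup} \label{s:A}

Fix $b$ and $R$ as in \eqref{e:star}, and let
\[ \mu = \lim_{n \to \infty} |B(n)|^{1/n} > 1, \qquad Z(x) = \sum_{g \in G} x^{|g|}. \]
The limit exists by submultiplicativity, and the growth series $Z(x)$ is finite for $0 < x < 1/\mu$. We use two further constants,
\[ c = \max_{y \in Y} |\tau(y)|, \qquad C = \max_{|i| \leq c} |b_i|. \]

The \emph{heights} of a word $y_1 \cdots y_\ell$ over $Y$ are the integers $h_j = \tau(y_1 \cdots y_j)$ for $0 \leq j \leq \ell$. Fix a geodesic word for each $g \in A$, and let $\hgt(g) = \max_j |h_j|$ for that word. The first lemma will control the elements with $\hgt(g)$ small, and the second those with $\hgt(g)$ large.

\begin{lem} \label{l:low}
For all real $h \geq 0$ and $0 < z < 1$,
\[ \sum_{g \in A,\ \hgt(g) \leq h} z^{|g|} \leq (1-z)^{-(2h+1)|Y|}. \]
\end{lem}

\begin{proof}
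Let $y_1 \cdots y_\ell$ be the chosen geodesic for $g$. Since $h_0 = h_\ell = 0$,
\begin{equation} \label{e:telescope}
g = \prod_{j=1}^{\ell} t^{h_{j-1}} y_j t^{-h_j}.
\end{equation}
The $j$th factor lies in the abelian group $A$ and depends only on the pair $(h_{j-1},y_j)$. So $g$ is determined by the number of times that each pair occurs, and these multiplicities add up to $|g|$. When $\hgt(g) \leq h$, all pairs come from a fixed set of size at most $(2h+1)|Y|$. Summing over all possible multiplicities gives a factor $1 + z + z^2 + \cdots$ for each pair in this set.
\end{proof}

\begin{lem} \label{l:high}
For $0 < x < 1/\mu$,
\[ \sum_{g \in A} x^{|g|} \, (1 + x^{2C})^{\hgt(g)/R} \leq Z(x)^2. \]
\end{lem}

\begin{proof}
We first claim that if $u \in G$ and $S$ is a set of integers in the closed interval with endpoints $0$ and $\tau(u)$, then
\begin{equation} \label{e:insert}
|b_S u| \leq |u| + C|S|.
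\end{equation}
Indeed, the heights of a geodesic for $u$ pass from $0$ to $\tau(u)$ in steps of size at most $c$, so for each $i \in S$ there is a position $j$ with $|i - h_j| \leq c$. Insert the element $b_{i-h_j}$ at that position, at a cost of at most $C$ letters. By \eqref{e:conj}, this multiplies the value of the word on the left by $b_i$. It does not change the heights at the original positions, so we may do it for all $i \in S$ in turn. This proves \eqref{e:insert}.

Now cut the chosen geodesic for $g \in A$ at a position where $|h_j| = \hgt(g)$. This fixes elements $u_g, v_g \in G$ with
\[ g = u_g v_g^{-1}, \qquad |u_g| + |v_g| = |g|, \qquad \tau(u_g) = \tau(v_g) = \pm\hgt(g). \]
Let $I_g$ be the set of multiples of $R$ in the closed interval with endpoints $0$ and $\tau(u_g)$, so that $|I_g| \geq \hgt(g)/R$. The map
\[ (g,S) \longmapsto (b_S u_g,\ b_S v_g) \in G \times G \qquad (g \in A,\ S \subseteq I_g) \]
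is injective. To see this, note that the image determines $(b_S u_g)(b_S v_g)^{-1} = b_S g b_S^{-1} = g$. It therefore determines $u_g$, then $b_S$, and then $S$ by \eqref{e:star}. Using injectivity and then \eqref{e:insert}, we obtain
\[
Z(x)^2 \geq \sum_{g \in A} \sum_{S \subseteq I_g} x^{|b_S u_g| + |b_S v_g|}
\geq \sum_{g \in A} \sum_{S \subseteq I_g} x^{|g| + 2C|S|}
= \sum_{g \in A} x^{|g|} (1 + x^{2C})^{|I_g|}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Fix $z \in (1/\mu,1)$. Choose first $\delta > 0$, and then $x \in (0,1/\mu)$, so that
\[ \alpha := z^{-1} (1-z)^{-2\delta|Y|} < \mu \qquad \text{and} \qquad \beta := x^{-1} (1 + x^{2C})^{-\delta/R} < \mu. \]
Both choices are possible by continuity: the first inequality holds at $\delta = 0$, and for fixed $\delta > 0$ the second holds at $x = 1/\mu$.

Let $g \in A \cap B(n)$. If $\hgt(g) \leq \delta n$, then $g$ contributes at least $z^n$ to the sum in Lemma \ref{l:low} with $h = \delta n$. Otherwise it contributes at least $\beta^{-n}$ to the sum in Lemma \ref{l:high}. Hence
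\[ |A \cap B(n)| \leq (1-z)^{-|Y|} \alpha^n + Z(x)^2 \beta^n \]
for all $n$, and so $\limsup_{n \to \infty} \gamma_n(A)^{1/n} \leq \max\{\alpha,\beta\}/\mu < 1$.
\end{proof}

\section{Degree of nilpotence} \label{s:dn}

As in \cite[Section 5]{val}, we deduce Theorem \ref{t:dn} by showing that two solutions of a commutator equation in the same coset of $A$ differ by an element of a subgroup of polynomial relative growth. We bound that subgroup by the argument of Fitting's lemma, in place of Jordan forms. The Noetherian property is used for a related purpose in \cite{guo}.

Write $A$ additively, as a module over $\Z[X^{\pm1}]$ with $Xw = twt^{-1}$. By \eqref{e:telescope}, this module is generated by the elements $yt^{-\tau(y)}$ with $y \in Y$, so it is Noetherian. By \eqref{e:conj},
\begin{equation} \label{e:comm}
[w,g] = (X^{-\tau(g)} - 1)w \qquad \text{for all } w \in A,\ g \in G.
\end{equation}
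Let $\mathcal{F}$ be the set of finite products of Laurent polynomials $X^k - 1$ with $k \neq 0$, and let $U$ be the set of elements of $A$ annihilated by some member of $\mathcal{F}$.

\begin{lem} \label{l:U}
The number $|U \cap B(n)|$ is bounded by a polynomial in $n$.
\end{lem}

\begin{proof}
Choose $f \in \mathcal{F}$ whose kernel on $A$ is maximal. For any $f' \in \mathcal{F}$ we have $\ker f' \subseteq \ker ff' = \ker f$. Thus $U = \ker f = \ker f^2$, which gives $U \cap fA = 0$. So $U$ is a subgroup that embeds in $G/fA$, and it suffices to show that this quotient has polynomial growth.

There are $N,e \geq 1$ such that $f$ divides $(X^N-1)^e$. The subgroup $K = \tau^{-1}(N\Z)$ has index $N$ in $G$. By \eqref{e:comm}, every simple commutator of $e+2$ elements of $K$ lies in $(X^N-1)^e A \subseteq fA$. Hence $G/fA$ is finitely generated and virtually nilpotent, and such groups have polynomial growth \cite{wolf}.
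\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dn}]
The proportion of tuples in $B(n)^{r+1}$ with $x_i \in A$ for some $i \neq 1$ is at most $r\gamma_n(A)$. To count the other tuples in $\mathcal{N}_r(G)$, fix $x_i \in B(n) \setminus A$ for all $i \neq 1$. For $x_1 \in G$ and $w \in A$, the identity $[x_0,x_1w] = [w,x_0]^{-1} \cdot w^{-1}[x_0,x_1]w$ together with \eqref{e:comm} gives
\[ [x_0,x_1w,x_2,\ldots,x_r] = [x_0,x_1,x_2,\ldots,x_r] - \Bigl( \prod_{i \neq 1} (X^{-\tau(x_i)} - 1) \Bigr) w. \]
So if $x_1$ and $x_1w$ both lie in $B(n)$ and both make the commutator trivial, then $w \in U \cap B(2n)$. Since $B(n)$ meets at most $2cn+1$ cosets of $A$, it follows that
\[ \gamma_n(\mathcal{N}_r(G)) \leq r\gamma_n(A) + \frac{(2cn+1)\,|U \cap B(2n)|}{|B(n)|}. \]
The first term decays exponentially by Theorem \ref{t:A}. The second does so by Lemma \ref{l:U}, as $\mu > 1$.
\end{proof}

\begin{thebibliography}{99}

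\bibitem{amv} Y.~Antol\'in, A.~Martino and E.~Ventura, \emph{Degree of commutativity of infinite groups}, Proc. Amer. Math. Soc. \textbf{145} (2017), 479--485.

\bibitem{bucher} M.~Bucher and A.~Talambutsa, \emph{Minimal exponential growth rates of metabelian Baumslag-Solitar groups and lamplighter groups}, Groups Geom. Dyn. \textbf{11} (2017), 189--209.

\bibitem{ceg} D.~J. Collins, M.~Edjvet and C.~P. Gill, \emph{Growth series for the group $\langle x,y \mid x^{-1}yx = y^l \rangle$}, Arch. Math. (Basel) \textbf{62} (1994), 1--11.

\bibitem{cox} C.~G. Cox, \emph{The degree of commutativity and lamplighter groups}, Internat. J. Algebra Comput. \textbf{28} (2018), no.~7; arXiv:1605.04829.

\bibitem{guo} D.~Guo, \emph{The conjugacy ratio of abelian-by-cyclic groups}, arXiv:2410.23034.

\bibitem{hkz} I.~de las Heras, B.~Klopsch and A.~Zozaya, \emph{The degree of commutativity of wreath products with infinite cyclic top group}, arXiv:2205.02027.

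\bibitem{kesten} H.~Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. \textbf{4} (1963), 960--969.

\bibitem{milnor} J.~Milnor, \emph{Growth of finitely generated solvable groups}, J. Differential Geom. \textbf{2} (1968), 447--449.

\bibitem{putman} A.~Putman, \emph{The rationality of Sol-manifolds}, J. Algebra \textbf{304} (2006), 190--215.

\bibitem{rosenblatt} J.~M. Rosenblatt, \emph{Invariant measures and growth conditions}, Trans. Amer. Math. Soc. \textbf{193} (1974), 33--53.

\bibitem{tv} T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{val} M.~Valiunas, \emph{Negligibity of elliptic elements in ascending HNN-extensions of $\Z^m$}, Comm. Algebra \textbf{47} (2019), no.~12; arXiv:1808.10684. Numbering refers to the arXiv version.

\bibitem{wolf} J.~A. Wolf, \emph{Growth of finitely generated solvable groups and curvature of Riemannian manifolds}, J. Differential Geom. \textbf{2} (1968), 421--446.

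\end{thebibliography}

\end{document}
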